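\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ET}{E_{\T}}
\newcommand{\HT}{H_{\T}}
\newcommand{\Hhat}{\widehat{H}_{\T}}
\newcommand{\Han}{\mathcal{H}}
\newcommand{\bara}{\bar{a}}
\newcommand{\psb}[1]{[\![#1]\!]}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[The equivariant sigma orientation]{The analytic equivariant sigma
orientation via antiperiodic sigma functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ando's theorem that a virtual circle-equivariant
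spin bundle whose Borel class $p_{1}/2$ vanishes has a canonical Thom class
in Grojnowski's elliptic cohomology, which is stable, natural and
exponential, and which completes to the sigma orientation. At a point
$\omega/n$ of order $n$, we multiply the sigma function by the Gaussian
which makes it change sign under translation by $\omega$. The germ of the
Thom class at that point is then given by ordinary multiplicative
characteristic classes of eigenbundles, and the transfer formula becomes a
comparison of two signs.
\end{abstract}

\keywords{Sigma orientation, equivariant elliptic cohomology, Thom class}
\subjclass[2020]{55N34; 55N91, 57R20}
\maketitle

\section{Introduction}

Let $\T\subset\C^{\times}$ be the unit circle, let $\tau$ be a complex number
with positive imaginary part, and put
\[
  \Lambda=2\pi i\Z+2\pi i\tau\Z,\qquad C=\C/\Lambda,\qquad q=e^{2\pi i\tau}.
\]
The function
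\begin{equation}\label{eq-sigma}
  \sigma(x)=(e^{x/2}-e^{-x/2})\prod_{\nu\geq1}
  \frac{(1-q^{\nu}e^{x})(1-q^{\nu}e^{-x})}{(1-q^{\nu})^{2}}
\end{equation}
gives each oriented vector bundle $W$ a Thom class
\begin{equation}\label{eq-Sigma}
  \Sigma(W)=\prod_{j}\frac{\sigma(y_{j})}{y_{j}}\cdot\Phi(W)
\end{equation}
in periodic cohomology with complex coefficients. Here $\Phi$ is the
ordinary Thom class and $\prod(1+y_{j}^{2})$ is the total Pontrjagin class.
Restricted to $MU\langle6\rangle$, this is the \emph{sigma orientation} of
Ando, Hopkins and Strickland for the curve $C$ \cite[\S2.7]{AHS}.

Grojnowski's equivariant elliptic cohomology \cite{Groj} attaches to a finite
$\T$-CW complex $X$ a sheaf $\ET(X)$ of $\Z/2$-graded $\cO_{C}$-algebras. Its
completed stalk at the origin is the periodic cohomology of the Borel
construction $X_{\T}$. Ando \cite{Ando} showed how to extend $\Sigma$ from
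the origin to the whole curve, and our purpose is to give a simpler proof of
his theorem.

By an \emph{equivariant spin bundle} we mean a spin vector bundle $W$ over $X$
with a lift of the action of $\T$ to its principal spin bundle. The reduced
elliptic cohomology $\ET(W)$ of its Thom space is an invertible
$\ET(X)$-module. As in \cite{Ando}, a virtual bundle is presented as a pair
$V=(V_{0},V_{1})$, and
\[
  \ET(V)=\ET(V_{0})\otimes_{\ET(X)}\ET(V_{1})^{-1}.
\]
There are canonical isomorphisms
\begin{equation}\label{eq-isos}
\begin{split}
  \ET(V_{0}\oplus W,V_{1}\oplus W)&\cong\ET(V),\\
  \ET(h^{*}V)&\cong\ET(h)^{*}\ET(V),\\
  \ET(V\oplus V')&\cong\ET(V)\otimes_{\ET(X)}\ET(V'),
\end{split}
\end{equation}
where $h\colon Y\to X$ is a map of finite $\T$-CW complexes and $h^{*}V$ is
any pull-back of $V$, spin structures included. We write $c_{2}$ for the
generator of $H^{4}(B\Spin;\Z)$ with $2c_{2}=p_{1}$, and
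\[
  c_{2}(V_{\T})=c_{2}((V_{0})_{\T})-c_{2}((V_{1})_{\T})\in H^{4}(X_{\T};\Z).
\]

\begin{Theorem}[Ando {\cite[Theorems 1.10 and 9.1]{Ando}}]\label{th-main}
To every pair $V$ of equivariant spin bundles over a finite $\T$-CW complex
with $c_{2}(V_{\T})=0$ there is canonically associated a trivialization
$\gamma(V)$ of $\ET(V)$. Its image in the completed stalk at the origin is
$\Sigma(V_{\T})$. Under the isomorphisms \eqref{eq-isos} it is
\begin{enumerate}
\item stable: $\gamma(V_{0}\oplus W,V_{1}\oplus W)=\gamma(V)$ for every
equivariant spin bundle $W$;
\item natural: $\gamma(h^{*}V)=\ET(h)^{*}\gamma(V)$;
\item exponential: $\gamma(V\oplus V')=\gamma(V)\otimes\gamma(V')$ whenever
$c_{2}(V'_{\T})=0$ as well.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The ranks of the bundles are arbitrary. In \cite{Ando} the bundles also carry
a $\T$-orientation, that is, an orientation of every fixed subbundle. We do
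not need this datum, so the theorem for $\T$-oriented bundles follows by
forgetting it. The orientation of $V_{i}$ itself, which enters
\eqref{eq-Sigma}, is the one underlying its spin structure. To use another
one, multiply $\gamma$ by the locally constant sign comparing the two.
\end{Remark}

Away from finitely many torsion points, $\gamma(V)$ is given by an evident
product of sigma functions on $X^{\T}$. The problem is to show that, near a
point of order $n$, this product comes from a class on the larger space
$X^{\T[n]}$. This is the ``transfer'' of Bott and Taubes \cite{BT}, which was
brought into Grojnowski's theory by Rosu \cite{Rosu} and by Ando and Basterra
\cite{AB}. The difficulty is that over $X^{\T[n]}$ the rotation numbers are
defined only modulo $n$ and up to sign, while $\sigma$ is not periodic.

Ando reduces the structure group to a centralizer in $\Spin(2d)$, which is
connected by a theorem of Bott and Samelson. He multiplies a translated theta
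function by correction factors, proves that the result is invariant under the
Weyl group of the centralizer and that its characteristic class does not
depend on the reduction, and appeals to Rosu's work on holomorphic
characteristic classes. Ando and Greenlees \cite{AG} obtain a cleaner formula
for complex bundles with $c_{1}=c_{2}=0$, in Greenlees's elliptic cohomology,
by studying Ando's classes on equivariant classifying spaces. Berwick-Evans
and Tripathy \cite{BET} build a de Rham model over the moduli of $G$-bundles
on elliptic curves, and in it Thom cocycles for $U(d)$ and $\Spin(2d)$ twisted
by Looijenga's line bundle. Both papers go well beyond Theorem~\ref{th-main}
in other directions.

We avoid the difficulty by using a different sigma function at each torsion
point. When $p_{1}(V_{\T})=0$, nothing changes if $\sigma(x)$ is replaced by
$e^{cx^{2}}\sigma(x)$. A point of order $n$ can be written as $\omega/n$ with
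$\omega\in\Lambda\setminus2\Lambda$, and one value of $c$ gives a function
$\sigma_{\omega}$ such that
\[
  \sigma_{\omega}(x+\omega)=-\sigma_{\omega}(x).
\]
Up to sign, $\sigma_{\omega}(x+m\omega/n)$ depends only on $m$ modulo $n$, so
it can be applied directly to the eigenbundles of $\T[n]$. The remaining sign
is the one by which a full rotation acts in the spin group, and it is absorbed
by the orientation of the fixed subbundle. No centralizers, Weyl groups or
correction factors occur. Besides the elements of characteristic classes and
Clifford algebras, the proof uses the localization theorem and the fact that
an element of a compact connected Lie group lies in a torus.

Several ingredients are borrowed. The choice of $\sigma_{\omega}$ is a version,
on a fixed curve, of the step in Liu's proof of rigidity \cite{Liu} in which a
modular transformation moves a possible pole to the real axis. That a Gaussian
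factor is harmless when $p_{1}=0$ is well known; see \cite[\S5.1]{AB}. We
orient fixed subbundles as in Berline, Getzler and Vergne
\cite[Chapter~6]{BGV}. Vergne \cite{Vergne} uses the same orientations to
simplify Rosu's treatment of the elliptic genus of level two. Our germs have
the shape advocated in \cite{AG}, a Thom class of the fixed subbundle times a
class of its complement. The use of $c_{2}$ modulo $n$ to remove a root of
unity, in Lemma~\ref{le-lift}, is Ando's.

Notation is fixed in \S\ref{sec-notation}, and \S\ref{sec-spin} treats the
orientations. The classes which make up $\gamma(V)$ are defined and compared
in \S\ref{sec-classes}. We recall Grojnowski's sheaves in \S\ref{sec-thom},
and assemble $\gamma(V)$ in \S\ref{sec-orientation}.

\section{Notation}\label{sec-notation}

\subsection{Fixed points}

The subgroup $\T[n]\subset\T$ of order $n$ is generated by
$g_{n}=e^{2\pi i/n}$. For $a\in C$ and a $\T$-space $X$, put
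$X^{a}=X^{\T[n]}$ if $a$ has exact order $n$, and $X^{a}=X^{\T}$ if $a$ has
infinite order. If $W$ is an equivariant vector bundle over $X$, then $W^{a}$
is an equivariant vector bundle over $X^{a}$.

\subsection{Borel cohomology}

Cohomology has complex coefficients unless others are shown. We put
\[
  \HT(Y)=\bigoplus_{i}H^{i}(Y_{\T}),\qquad \Hhat(Y)=\prod_{i}H^{i}(Y_{\T}),
\]
and write $z\in H^{2}(B\T;\Z)$ for the Chern class of the standard character.
Let $Y$ be a finite $\T$-CW complex. Then $\HT(Y)$ is a finitely generated
graded $\C[z]$-module, so $\Hhat(Y)=\HT(Y)\otimes_{\C[z]}\C\psb{z}$. The
localization theorem \cite{Quillen} says that the restriction
\[
  \HT(Y)\longrightarrow\HT(Y^{\T})=H^{*}(Y^{\T})[z]
\]
becomes an isomorphism when $z$ is inverted. Let $\C\{z\}$ be the ring of
convergent power series, and let
\[
  \Han(Y)=\HT(Y)\otimes_{\C[z]}\C\{z\}.
\]

\begin{Lemma}\label{le-conv}
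The ring $\Han(Y)$ is a subring of $\Hhat(Y)$. It contains every class whose
restriction to $Y^{\T}$ lies in $H^{*}(Y^{\T})\otimes\C\{z\}$.
\end{Lemma}

\begin{proof}
Write $\HT(Y)=M\oplus M'$, with $M$ free and $M'$ killed by a power of $z$.
Tensoring with $\C\{z\}$ or $\C\psb{z}$ does not change $M'$. So $\Han(Y)$
consists of the classes in $\Hhat(Y)$ whose coordinates in a basis of $M$
converge. Restriction to $Y^{\T}$ kills $M'$, and is given on $M$ by a matrix
invertible over $\C[z,z^{-1}]$. If the restriction of a class converges, its
coordinates therefore lie in $\C\{z\}[z^{-1}]\cap\C\psb{z}=\C\{z\}$.
\end{proof}

\subsection{Multiplicative classes}

Let $f\in\C\psb{x}$. If $W$ is an equivariant complex vector bundle over $Y$,
and $y_{j}$ are the formal Chern roots of $W_{\T}$, we put
\[
  f(W)=\prod_{j}f(y_{j})\in\Hhat(Y).
\]
Suppose instead that $W$ is real and $f$ is even, and that either $W$ has even
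rank or $f(0)=1$. Then we define $f(W)$ by the same formula, where now
$1\leq j\leq\lfloor\frac12\operatorname{rank}W\rfloor$ and
$\prod(1+y_{j}^{2})$ is the total Pontrjagin class of $W_{\T}$. The two
definitions agree when both apply. These classes are natural, they take sums
to products, and they are units if $f(0)\neq0$. In both cases
$\sum y_{j}^{2}=p_{1}(W_{\T})$.

From now on $\Phi(W)$ denotes the ordinary Thom class of $W_{\T}$, for $W$ an
oriented equivariant bundle. The value of an invertible class on a pair $V$ is
its value on $V_{0}$ divided by its value on $V_{1}$.

\section{Spin bundles with an action of the circle}\label{sec-spin}

In this section and the next, $W$ is an equivariant spin bundle over a finite
$\T$-CW complex $X$.

\subsection{Points fixed by a finite subgroup}

For $b\in X$, we regard $\Spin(W_{b})$ as a subset of the Clifford algebra of
the fiber $W_{b}$, in which $v^{2}=-|v|^{2}$. In ranks $0$ and $1$ the group
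is $\{\pm1\}$. If $v,v'$ are orthonormal, then $\cos\pi t+(\sin\pi t)vv'$
covers the rotation through $2\pi t$ from $v$ toward $v'$. We identify the
Clifford algebra with the exterior algebra as a vector space, by sending a
product of orthonormal vectors to their wedge product.

If $b\in X^{\T[n]}$, then the action of $g_{n}$ on the principal spin bundle
gives an element $\tilde{g}_{b}\in\Spin(W_{b})$. It depends continuously on
$b$ and covers the action of $g_{n}$ on $W_{b}$. Let $N$ be the orthogonal
complement of $W^{\T[n]}$ in $W|_{X^{\T[n]}}$. By the normal form of a
rotation,
\[
  \tilde{g}_{b}=\pm\prod_{j=1}^{d}
  \bigl(\cos\pi t_{j}+(\sin\pi t_{j})v_{j}v_{j}'\bigr),\qquad 0<t_{j}<1,
\]
for an orthonormal basis $v_{1},v_{1}',\dots,v_{d},v_{d}'$ of $N_{b}$. Thus $N$
has even rank $2d$, and the component of $\tilde{g}_{b}$ of degree $2d$ is a
nonzero element of $\det N_{b}$. This orients $N$. (An orientation of a zero
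bundle is a sign.) We orient $W^{\T[n]}$ so that $W=W^{\T[n]}\oplus N$ as
oriented bundles. For $n=1$ we recover the given orientation of $W$.

\subsection{Points fixed by the circle}

Over a component $F$ of $X^{\T}$ we have
\begin{equation}\label{eq-weights}
  W|_{F}=W^{\T}\oplus\bigoplus_{m>0}W(m),
\end{equation}
where $W(m)$ is a complex bundle on which $g\in\T$ acts as $g^{m}$. We orient
$W^{\T}$ so that \eqref{eq-weights} preserves orientations. List the
nonequivariant Chern roots of all the $W(m)$ as $x_{j}$, and let $m_{j}>0$ be
the corresponding \emph{rotation numbers}. The Borel Chern roots are then
$x_{j}+m_{j}z$.

The orientations of $W^{\T[n]}$ and $W^{\T}$ are preserved by pull-back. They
are also compatible with direct sums, because the complements have even rank
and the element $\tilde{g}_{b}$ of a sum is the product of those of the
summands.

\begin{Lemma}\label{le-sign}
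The sum $\sum m_{j}$ is even. If $m_{j}=n\ell_{j}+r_{j}$ with
$0\leq r_{j}<n$, then over $F$ the class $\Phi(W^{\T[n]})$ restricts to
$e_{n}(W)\,\Phi(W^{\T})$, where
\[
  e_{n}(W)=(-1)^{\sum\ell_{j}}\prod_{r_{j}=0}(x_{j}+m_{j}z).
\]
\end{Lemma}

\begin{proof}
Fix $b\in F$, let the $v_{j}$ run through unitary bases of the spaces
$W(m)_{b}$, and put $v_{j}'=iv_{j}$. By uniqueness of path lifting,
$e^{2\pi it}\in\T$ acts through the element
\[
  \prod_{j}\bigl(\cos\pi m_{j}t+(\sin\pi m_{j}t)v_{j}v_{j}'\bigr)
  \in\Spin(W_{b}).
\]
Taking $t=1$ gives $(-1)^{\sum m_{j}}=1$. Taking $t=1/n$ gives
\[
  \tilde{g}_{b}=(-1)^{\sum\ell_{j}}\prod_{r_{j}\neq0}
  \Bigl(\cos\frac{\pi r_{j}}{n}
  +\Bigl(\sin\frac{\pi r_{j}}{n}\Bigr)v_{j}v_{j}'\Bigr).
\]
These sines are positive, so the orientation of
$N|_{F}=\bigoplus_{n\nmid m}W(m)$ is $(-1)^{\sum\ell_{j}}$ times the complex
one. The orientation of $W^{\T[n]}|_{F}$ therefore differs by the same sign
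from that of $W^{\T}\oplus\bigoplus_{n\mid m}W(m)$. Finally,
$\prod_{r_{j}=0}(x_{j}+m_{j}z)$ is the Borel Euler class of
$\bigoplus_{n\mid m}W(m)$.
\end{proof}

\section{Sigma functions and characteristic classes}\label{sec-classes}

\subsection{Antiperiodic sigma functions}

The product \eqref{eq-sigma} shows that $\sigma$ is odd and entire, that it
vanishes exactly on $\Lambda$, that $\sigma'(0)=1$, and that
\[
  \sigma(x+2\pi i)=-\sigma(x),\qquad
  \sigma(x+2\pi i\tau)=-e^{-x-\pi i\tau}\sigma(x).
\]
Let $k\colon\Lambda\to\Z$ be the homomorphism with $k(2\pi i)=0$ and
$k(2\pi i\tau)=1$. Put $\psi(\lambda)=1$ for $\lambda\in2\Lambda$, and
$\psi(\lambda)=-1$ for other $\lambda\in\Lambda$. Iterating the two formulae
gives
\begin{equation}\label{eq-quasi}
  \sigma(x+\lambda)=\psi(\lambda)\,e^{-k(\lambda)(x+\lambda/2)}\sigma(x)
  \qquad(\lambda\in\Lambda).
\end{equation}
For $\omega\in\Lambda\setminus2\Lambda$ we define
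\[
  \sigma_{\omega}(x)=\exp\Bigl(\frac{k(\omega)}{2\omega}x^{2}\Bigr)\sigma(x).
\]
This is an odd function with the same zeroes as $\sigma$, and
$\sigma_{2\pi i}=\sigma$. By \eqref{eq-quasi},
\begin{equation}\label{eq-anti}
  \sigma_{\omega}(x+\omega)=-\sigma_{\omega}(x).
\end{equation}

\subsection{The class on $X^{\T}$}

Let $\omega\in\Lambda\setminus2\Lambda$, and let
$f_{0}(x)=\sigma_{\omega}(x)/x$, an even function with $f_{0}(0)=1$. On each
component $F$ of $X^{\T}$ put
\[
  s_{\omega}(W)(w)=f_{0}(W^{\T})\prod_{j}\sigma_{\omega}(x_{j}+m_{j}w)
  \qquad(w\in\C).
\]
The Taylor expansion in the $x_{j}$ terminates, so this is an entire function
of $w$ with values in the finite-dimensional algebra
$H^{\mathrm{even}}(X^{\T})$. Its value is a unit if no $m_{j}w$ lies in
$\Lambda$.

\begin{Lemma}\label{le-elliptic}
If $V$ is a pair of equivariant spin bundles with $c_{2}(V_{\T})=0$, then the
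meromorphic function $s(V)=s_{\omega}(V_{0})/s_{\omega}(V_{1})$ is independent
of $\omega$ and is $\Lambda$-periodic.
\end{Lemma}

\begin{proof}
A change of $\omega$ multiplies $\sigma_{\omega}$ by $e^{cx^{2}}$ for some
$c$. It therefore multiplies $s_{\omega}(W)(w)$ by
\[
  \exp\Bigl(c\,p_{1}(W^{\T})+c\sum_{j}(x_{j}+m_{j}w)^{2}\Bigr).
\]
The exponent is the value at $z=w$ of $c\,p_{1}(W_{\T})|_{F}\in H^{*}(F)[z]$,
which is the same for $W=V_{0}$ and $W=V_{1}$. This proves the first claim.
Since $\sum m_{j}$ is even, \eqref{eq-anti} shows that $\omega$ is a period of
$s_{\omega}(W)$. So every element of $\Lambda\setminus2\Lambda$ is a period of
$s(V)$, and these elements generate $\Lambda$.
\end{proof}

\subsection{The class at a torsion point}

Let $a\in C$ have exact order $n\geq1$. Call a lift $\bara\in\C$ of $a$
\emph{admissible} if $n\bara\notin2\Lambda$. If $n$ is even, every lift is
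admissible, since $(n/2)a\neq0$. If $n$ is odd, some lift is admissible, since
adding $\lambda\in\Lambda$ to $\bara$ changes $n\bara$ by $\lambda$ modulo
$2\Lambda$.

Choose an admissible lift, and put $\omega=n\bara$ and
\[
  f_{0}(x)=\frac{\sigma_{\omega}(x)}{x},\qquad
  f_{r}(x)=\sigma_{\omega}(x+r\bara)\quad(0<r<n).
\]
These functions are entire and do not vanish at $0$. Since $\sigma_{\omega}$
is odd, \eqref{eq-anti} gives
\begin{equation}\label{eq-sym}
  f_{n-r}(-x)=f_{r}(x)\qquad(0<r<n).
\end{equation}
In particular $f_{n/2}$ is even when $n$ is even.

Over $X^{a}$ there is a $\T$-equivariant decomposition
\[
  W|_{X^{a}}=\bigoplus_{0\leq r\leq n/2}W[r],
\]
where $g_{n}$ has eigenvalues $e^{\pm2\pi ir/n}$ on $W[r]$. For $0<r<n/2$ we
give $W[r]$ the complex structure in which $g_{n}$ acts as $e^{2\pi ir/n}$.
The bundles $W[0]=W^{a}$ and, for even $n$, $W[n/2]$ are regarded as real. The
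latter has even rank because $g_{n}$ preserves the orientation of $W$.

\begin{Definition}\label{def-u}
We set
\[
  u_{\bara}(W)=\prod_{0\leq r\leq n/2}f_{r}(W[r])\in\Hhat(X^{a})^{\times}.
\]
\end{Definition}

The next lemma is the transfer formula. It needs no hypothesis on $c_{2}$.

\begin{Lemma}\label{le-transfer}
The class $u_{\bara}(W)$ is a unit of $\Han(X^{a})$, and
\[
  s_{\omega}(W)(\bara+z)=e_{n}(W)\cdot u_{\bara}(W)|_{X^{\T}}.
\]
\end{Lemma}

\begin{proof}
Work over a component $F$ of $X^{\T}$. Put $y_{j}=x_{j}+m_{j}z$, and write
$m_{j}=n\ell_{j}+r_{j}$ as in Lemma~\ref{le-sign}. If $r_{j}\leq n/2$, then
$W(m_{j})$ is a summand of $W[r_{j}]$, and the root $y_{j}$ contributes
$f_{r_{j}}(y_{j})$ to $u_{\bara}(W)$. If $r_{j}>n/2$, then the conjugate of
$W(m_{j})$ is a summand of $W[n-r_{j}]$, and the contribution is
$f_{n-r_{j}}(-y_{j})$. By \eqref{eq-sym} this is again $f_{r_{j}}(y_{j})$.
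Hence
\[
  u_{\bara}(W)|_{F}=f_{0}(W^{\T})\prod_{j}f_{r_{j}}(y_{j}).
\]
This is an entire function of $z$ which is invertible at $z=0$.
Lemma~\ref{le-conv}, applied to $u_{\bara}(W)$ and to its inverse, gives the
first claim. By \eqref{eq-anti},
\[
  \sigma_{\omega}\bigl(x_{j}+m_{j}(\bara+z)\bigr)
  =(-1)^{\ell_{j}}\sigma_{\omega}(y_{j}+r_{j}\bara)
  =\begin{cases}
     (-1)^{\ell_{j}}\,y_{j}f_{0}(y_{j})&\text{if }r_{j}=0,\\
     (-1)^{\ell_{j}}f_{r_{j}}(y_{j})&\text{if }r_{j}\neq0.
   \end{cases}
\]
Multiplying over $j$, and by $f_{0}(W^{\T})$, gives the second claim.
\end{proof}

\subsection{Independence of the lift}

\begin{Lemma}\label{le-lift}
If $V$ is a pair of equivariant spin bundles with $c_{2}(V_{\T})=0$, then
$u_{a}(V)=u_{\bara}(V_{0})/u_{\bara}(V_{1})$ does not depend on the admissible
lift $\bara$.
\end{Lemma}

\begin{proof}
Let $\bara'=\bara+\lambda$ be another admissible lift, and let
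$\omega'=\omega+n\lambda$. For $r\in\Z$, \eqref{eq-quasi} shows that the ratio
of $\sigma_{\omega'}(x+r\bara')$ to $\sigma_{\omega}(x+r\bara)$ is
$\psi(r\lambda)$ times the exponential of
\[
  \frac{k(\omega')}{2\omega'}(x+r\bara')^{2}
  -\frac{k(\omega)}{2\omega}(x+r\bara)^{2}
  -rk(\lambda)\Bigl(x+r\bara+\frac{r\lambda}{2}\Bigr).
\]
This is a quadratic form in $(x,r)$, in which the coefficient of $xr$ is
$k(\omega')/n-k(\omega)/n-k(\lambda)=0$. Also
$\psi(r\lambda)=\psi(\lambda)^{r^{2}}$. So there are constants $c$ and
$\zeta\neq0$ such that
\[
  \sigma_{\omega'}(x+r\bara')
  =\zeta^{r^{2}}e^{cx^{2}}\sigma_{\omega}(x+r\bara)\qquad(r\in\Z).
\]
Both sigma functions change sign when $r$ is replaced by $r+n$. Thus
$\zeta^{r^{2}}$ depends only on $\pm r$ modulo $n$. In particular
$\zeta^{n^{2}}=1$ and $\zeta^{(n+1)^{2}}=\zeta$, whence $\zeta^{2n}=1$.

Let $b\in X^{a}$, and let $2\pi r_{j}/n$ be the angles of the plane rotations
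which make up the action of $g_{n}$ on $W_{b}$. On the component of $X^{a}$
containing $b$, Definition~\ref{def-u} gives
\begin{equation}\label{eq-change}
  u_{\bara'}(W)=\zeta^{\sum r_{j}^{2}}\,e^{c\,p_{1}(W_{\T})}\,u_{\bara}(W).
\end{equation}
It remains to see that $c_{2}(W_{\T})$ determines $\zeta^{\sum r_{j}^{2}}$.

After adding a trivial bundle $\R^{2}$ to $W$, we may assume that
$\Spin(W_{b})$ is connected. Then $\tilde{g}_{b}$ lies in a torus and satisfies
$\tilde{g}_{b}^{\,n}=1$, so $\tilde{g}_{b}=\mu(g_{n})$ for some homomorphism
$\mu\colon\T\to\Spin(W_{b})$. Let $\mu_{j}\in\Z$ be the rotation numbers of
$\mu$. The spin bundle over $B\T$ defined by $\mu$ has
$p_{1}=(\sum\mu_{j}^{2})z^{2}$, so its class $c_{2}$ is $\kappa z^{2}$, where
$\kappa\in\Z$ and $2\kappa=\sum\mu_{j}^{2}$. The orbit of $b$ gives a map
$B\T[n]=(\T/\T[n])_{\T}\to X_{\T}$, along which $W_{\T}$ pulls back to the
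restriction of this spin bundle. So $c_{2}(W_{\T})$ pulls back to
\[
  \kappa z^{2}\in H^{4}(B\T[n];\Z)=(\Z/n)z^{2}.
\]
Hence $c_{2}(W_{\T})$ determines $\kappa$ modulo $n$. Since $\zeta^{2n}=1$, it
determines $\zeta^{2\kappa}=\zeta^{\sum\mu_{j}^{2}}=\zeta^{\sum r_{j}^{2}}$.
The factor in \eqref{eq-change} is therefore the same for $V_{0}$ and $V_{1}$.
\end{proof}

\section{Thom sheaves in equivariant elliptic cohomology}\label{sec-thom}

We recall the definition of the sheaves \cite{Groj,Rosu,AB}. Suppose given a
finite $\T$-CW complex $X$ and finitely many equivariant spin bundles $W$ over
it. Only finitely many isotropy groups and rotation numbers occur. So there is
a finite set $S\subset C$ of torsion points, containing $0$, such that for
$a\notin S$ we have $X^{a}=X^{\T}$ and $m_{j}a\neq0$ for all rotation numbers
$m_{j}$. Choose disjoint small discs $U_{a}$ about the points $a\in S$, and let
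$z$ be the coordinate on $U_{a}$ which names the point $a+z$.

The sheaf $\ET(X)$ is
\[
  H^{*}(X^{\T})\otimes_{\C}\cO\ \text{ over }C\setminus S,\qquad
  \HT(X^{a})\otimes_{\C[z]}\cO\ \text{ over }U_{a}.
\]
These are glued over $U_{a}\setminus\{a\}$ by restriction to $X^{\T}$, which is
an isomorphism there by the localization theorem. (The usual account has a
chart about every point of $C$. The charts about the points outside $S$ glue to
give the first sheaf.) The sheaf $\ET(W)$ is defined in the same way, from the
reduced cohomology of the Thom spaces of $W^{\T}$ and $W^{a}$. Enlarging $S$ or
shrinking the discs does not change these sheaves. The stalk of $\ET(X)$ at
$a\in S$ is $\Han(X^{a})$.

Use the orientations of \S\ref{sec-spin}. By the Thom isomorphism,
$\Phi(W^{\T})$ is a basis of the $\ET(X)$-module $\ET(W)$ over $C\setminus S$,
and $\Phi(W^{a})$ is a basis over $U_{a}$. For a pair $V$ we obtain local bases
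$\Phi(V^{\T})$ and $\Phi(V^{a})$ of $\ET(V)$. If $a$ has order $n$, then
Lemma~\ref{le-sign} says that
\begin{equation}\label{eq-glue}
  \Phi(V^{a})=e_{n}(V)\,\Phi(V^{\T})\qquad\text{over }U_{a}\setminus\{a\}.
\end{equation}

In each chart the isomorphisms \eqref{eq-isos} are induced by pull-back and
cup product. Our orientations are compatible with pull-back and sum, so these
isomorphisms match the bases $\Phi$ on their two sides. When odd ranks occur,
reordering the tensor factors in \eqref{eq-isos} calls for a sign convention.
We take the one which makes the ordinary class $\Phi(V)$ stable and
exponential, as the statement of the theorem requires at the origin. The same
convention serves in every chart, since the ranks of $V_{i}$, $V_{i}^{a}$ and
$V_{i}^{\T}$ have the same parity.

\section{The sigma orientation}\label{sec-orientation}

\begin{proof}[Proof of Theorem \ref{th-main}]
Let $V$ be a pair with $c_{2}(V_{\T})=0$, and choose $S$ as in
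\S\ref{sec-thom}. Define
\begin{equation}\label{eq-gamma}
  \gamma(V)=
  \begin{cases}
    s(V)\,\Phi(V^{\T})&\text{over }C\setminus S,\\
    u_{a}(V)\,\Phi(V^{a})&\text{over }U_{a},\quad a\in S.
  \end{cases}
\end{equation}
By Lemma~\ref{le-elliptic}, $s(V)$ is a meromorphic function on $C$, and by
the choice of $S$ it is holomorphic and invertible on $C\setminus S$. By
Lemma~\ref{le-transfer}, $u_{a}(V)$ is a unit in the stalk at $a$, and so over
$U_{a}$ once the disc is small enough. Computing $s(V)$ with
$\omega=n\bara$, we find from Lemma~\ref{le-transfer} and \eqref{eq-glue} that
\[
  u_{a}(V)\,\Phi(V^{a})
  =u_{a}(V)|_{X^{\T}}\,e_{n}(V)\,\Phi(V^{\T})
  =s(V)(a+z)\,\Phi(V^{\T})
\]
over $U_{a}\setminus\{a\}$. So \eqref{eq-gamma} is a global section of
$\ET(V)$. It is a unit times a basis in each chart, hence a trivialization.

By Lemmas~\ref{le-elliptic} and \ref{le-lift}, the section does not depend on
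the choice of $\omega$ or of the lifts $\bara$. If a torsion point $a$ is added
to $S$, the old and new sections agree away from $a$. They agree at $a$ too,
because $\ET(V)$ is a free $\cO$-module near that point. Thus $\gamma(V)$
depends only on $V$.

At $a=0$ we have $n=1$, and we may take $\bara=\omega=2\pi i$. Then
$f_{0}(x)=\sigma(x)/x$, so the germ of $\gamma(V)$ at the origin is
$f_{0}(V)\Phi(V)=\Sigma(V_{\T})$.

Finally, choose one set $S$ which serves for all the spaces and bundles in
(1)--(3), and use the same $\omega$ and the same lifts for all of them. The
decompositions into the bundles $W(m)$ and $W[r]$ commute with pull-back and
direct sum. So $s_{\omega}(W)$ and $u_{\bara}(W)$ are natural in $W$ and take
sums to products, and the ratios $s(V)$ and $u_{a}(V)$ are stable, natural and
exponential. We saw in \S\ref{sec-thom} that the bases $\Phi(V^{\T})$ and
$\Phi(V^{a})$ have these three properties. By \eqref{eq-gamma}, so does
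$\gamma(V)$.
\end{proof}

\begin{Remark}
The integral class $c_{2}$ was used only in Lemma~\ref{le-lift}. If an
admissible lift of each torsion point is fixed once and for all, then
\eqref{eq-gamma} gives stable, natural and exponential trivializations for all
pairs whose class $p_{1}(V_{\T})$ vanishes rationally. Ando and Basterra
observe in the introduction to \cite{AB} that their construction of a section
also uses this hypothesis only rationally.
\end{Remark}

\begin{Remark}
The correction factors of \cite{Ando} can be recovered by expanding the
Gaussian. With $\omega=n\bara$ and $k=k(\omega)$ we have
\[
  \prod_{j}\sigma_{\omega}(x_{j}+m_{j}\bara)
  =e^{\frac{k}{2\omega}\sum x_{j}^{2}}
  \Bigl[e^{\frac{k}{n}\sum m_{j}x_{j}}\,
        e^{\frac{k\bara}{2n}\sum m_{j}^{2}}
        \prod_{j}\sigma(x_{j}+m_{j}\bara)\Bigr].
\]
The expression in brackets is the function $F$ of \cite[\S5.4]{Ando} for the
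basic theta function of $\Spin(2d)$, written additively. The factor in front
of it is the exponential of a multiple of $p_{1}$, and cancels between $V_{0}$
and $V_{1}$.
\end{Remark}

\end{document}
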